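# Local breadth in language generation: all thresholds, and the sharp logarithmic threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kleinberg and Wei characterized the density profiles that a language generator can achieve in $\mathbb Z^d$, provided density is measured only on boxes containing at least logarithmically many target points relative to their volume $V$. They also obtained density $1/2-\varepsilon$ on all targets of finite Cantor–Bendixson rank at the threshold $\log^{1+\tau}V$. We improve both theorems. The characterization holds for every threshold, including ordinary lower Banach density in every dimension. For $d\ge2$, the near-half guarantee holds at a threshold $h$ if and only if $h(V)=\Omega(\log V)$. At every other threshold, a single known language forces density zero.

## 1. Introduction

### 1.1 The model

We use the model of Kleinberg and Mullainathan [KM], with the conventions of Kleinberg and Wei [KW2]. A *box* $R\subseteq\mathbb Z^d$ is a product of nonempty finite integer intervals, and $V(R)=|R|$. Logarithms are natural unless a base is shown.

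Let $\mathcal X$ be a nonempty countable family of infinite subsets of $\mathbb Z^d$, called *languages*. An adversary chooses a target $K\in\mathcal X$ and enumerates all its points as $x_1,x_2,\dots$, with repetitions allowed. After seeing $x_1,\dots,x_t$, a deterministic *generator* outputs a point $o_t$. This point must be *fresh*, that is, different from $x_1,\dots,x_t,o_1,\dots,o_{t-1}$. Write $O$ for the set of all outputs. The generator is *eventually valid* if, for every target and every enumeration, only finitely many outputs lie outside the target.

A *threshold* is any nondecreasing function $h:\mathbb N_{\ge1}\to(0,\infty)$. Define
$$
\delta_h(O,K)=\lim_{s\to\infty}\ \inf\left\{\frac{|O\cap K\cap R|}{|K\cap R|}:\ R\text{ a box},\ |K\cap R|\ge s\,h(V(R))\right\},
$$
where $\inf\emptyset=1$. The case $h\equiv1$ is ordinary lower Banach density. A profile $\alpha:\mathcal X\to[0,1]$ is *achievable* if one eventually valid generator satisfies $\delta_h(O,K)\ge\alpha(K)$ for every target $K$ and every enumeration.

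Give $\mathcal X$ the topology with basic sets $\{M\in\mathcal X:F\subseteq M\subseteq L\}$, where $L\in\mathcal X$ and $F\subseteq L$ is finite. The *rank* of a language is its Cantor–Bendixson point rank in this topology.

### 1.2 Previous results

The best previous results I know for $d\ge2$ are the following.

1. **Characterization** [KW2, Theorem 7.2]. If $h(V)/\log(2+V)$ is nondecreasing, a profile is achievable if and only if certain *protected trees* exist (see Section 3). For ordinary lower Banach density, [KW2] gives a characterization only when $d=1$.

2. **Near-half density** [KW2, Theorem 8.2]. Let $\tau,\varepsilon>0$ and $h(V)=\log^{1+\tau}(2+V)$. One eventually valid generator achieves $1/2-\varepsilon$ on all targets of finite rank.

3. **Obstructions.** For $h\equiv1$, a single language can force density zero [KW1]. Density exactly $1/2$ cannot be guaranteed on $\{\mathbb Z^d\}$ when $n/h(n)$ is unbounded [KW2, Theorem 9.1].

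The authors of [KW2] remark, without a statement, that their partition argument extends to more general thresholds. That argument uses a partition of $\mathbb Z^d$ into finite boards $Y$ with $\sum_{Y\cap R\ne\emptyset}h(V(Y\cap R))=O(h(V(R)))$. No such partition exists when $h$ is bounded.

The introduction of [KW1] describes its nondegeneracy condition using $f(V)\log V$ with $f\to\infty$. The same authors state in [KW2, §1.3] that the finite-rank theorem of [KW1] requires a polylogarithmic threshold, and they present item 2 as its improvement. I follow this later account.

### 1.3 New results

The first theorem removes the hypothesis on $h$ from the characterization.

**Theorem 1.** *Let $d\ge1$ and let $h$ be any threshold. A profile $\alpha$ is achievable if and only if every pair $(K,k)\in\mathcal X\times\mathbb N_{\ge1}$ labels the root of a protected tree. In particular, this characterizes the achievable profiles of ordinary lower Banach density in every dimension.*

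The second determines exactly which thresholds allow the near-half guarantee.

**Theorem 2.** *Let $d\ge2$ and let $h$ be a threshold.*

*(a) Suppose $\liminf_{V\to\infty}h(V)/\log V>0$. For every $\mathcal X$ and every $0<\varepsilon<1/2$, one eventually valid generator guarantees $\delta_h(O,K)\ge1/2-\varepsilon$ for every target $K$ of finite rank. The ranks need not be uniformly bounded.*

*(b) Suppose $\liminf_{V\to\infty}h(V)/\log V=0$. There is a language $K^*$, independent of $h$, such that every generator has $\delta_h(O,K^*)=0$ on some enumeration of $K^*$.*

Part (a) rests on a finite game. In the *box game* on a finite set $E\subset\mathbb Z^d$, each round consists of Black claiming an unclaimed point and White then claiming at most one unclaimed point. Play continues until $E$ is exhausted. Let $W$ be White's final set.

**Theorem 3.** *For $d\ge1$ and $0<\varepsilon<1/2$, there is a constant $B_{d,\varepsilon}$ with the following property. On every finite $E\subset\mathbb Z^d$, White has a strategy ensuring*
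$$
|W\cap R|\ge\left(\tfrac12-\varepsilon\right)|E\cap R|-B_{d,\varepsilon}\log(2+V(R))\qquad\text{for every box }R.
$$

This replaces $\log^{1+\tau}$ by $\log$ in [KW2, Lemma 8.1]. The example in Section 4 shows that the logarithm is optimal for $d\ge2$.

## 2. The box game

We use the exponential potential method of Erdős and Selfridge [ES] in its discrepancy form [B, AKSS]. Endangered cubes are frozen and defended separately, as in Beck's big game–small game decomposition [B] and the cube activation of [KW2].

The difficulty is that a large box suffers an additive error in each frozen cube it meets. This error is the cost of describing the box inside that cube. If the full cost is paid at every scale, the errors accumulate beyond $\log V$.

The new step is to let White choose her weights when a cube is frozen, using the smaller frozen cubes inside it. A face of a box that passes through one of these smaller cubes is then cheap to describe. Lemma 7 shows that the total cost over all scales is within a constant factor of the cost at the largest scale.

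### 2.1 Cells and chunks

Put
$$
C=60d,\qquad \Gamma=6C/\varepsilon^2,\qquad n_j=12^jn_0,\qquad c_j=4dn_j .
$$
Choose the positive integer $n_0=n_0(d,\varepsilon)$ so large that
$$
222\,\Gamma\sum_{j\ge0}e^{-c_j}\le1,\qquad
3\sum_{j\ge0}\frac{2\log(6c_j)+2d+3}{c_j}\le1. \tag{1}
$$

Translate $E$ into a lattice cube $[0,2^{n_J})^d$, called the *root*. For $0\le j\le J$, partition the root into cubes of side $2^{n_j}$. These are the *cells of level $j$*. Such a cell $u$ has *weight* $c_u=c_j$. Any two cells are nested or disjoint, and a proper subcell of $u$ has weight at most $c_u/12$.

For a family $\mathcal F$ of cells, let $\mathcal F[X]$ consist of the members that meet the set $X$, and put
$$
c(\mathcal F)=\sum_{w\in\mathcal F}c_w,\qquad z(\mathcal F)=2\sum_{w\in\mathcal F}e^{-c_w}.
$$

For a cell $u$ and a box $R$ meeting it, we define a *remainder* $r_u(R)$ and some *chunks*, by induction on the level. At level $0$, the *parts* are the singletons of $E\cap R\cap u$. At higher levels, the parts are the sets $r_w(R)$, where $w$ ranges over the subcells one level down that meet $R$.

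- If the union of the parts has fewer than $\Gamma c_u$ points, let $r_u(R)$ be this union and form no chunks.
- Otherwise let $r_u(R)=\emptyset$, and group the parts into chunks with between $\Gamma c_u$ and $3\Gamma c_u$ points each.

The grouping exists because each part has fewer than $\Gamma c_u$ points: fill the groups greedily and merge any leftover into the last group. Fix a grouping that depends only on $R\cap u$.

Let $\mathcal A_u$ be the family of all remainders and chunks formed at $u$. The following facts hold.

**(A1)** $E\cap R\cap u$ is the disjoint union of $r_u(R)$ and chunks formed at cells contained in $u$.

**(A2)** If $A\in\mathcal A_u$ is formed from $R$, and a cell $w\subsetneq u$ meets $A$, then $A\cap w=r_w(R)$.

**(A3)** $|\mathcal A_u|\le e^{c_u}$.

**(A4)** If $X$ is a union of at most $37$ members of $\mathcal A_u$, then $z(\mathcal F[X])\le c_u$ for every family $\mathcal F$ of cells.

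Facts (A1) and (A2) follow by induction. For (A3), a cell of side $H$ has at most $H^{2d}$ sub-boxes, and each gives at most $H^d+1$ sets. For (A4), we have $|X|\le111\Gamma c_u$, and each point lies in one cell per level, so (1) applies.

### 2.2 Potentials

The *score* of a collection of rounds is the additive set function
$$
D(S)=\beta(S)\log(1+\varepsilon)+\omega(S)\log(1-\varepsilon).
$$
Here $\beta(S)$ and $\omega(S)$ count the points of $S$ claimed in those rounds by Black and White, respectively. For a probability distribution $\nu$ on subsets of $E$, put
$$
\Phi(\nu,D)=\log\mathbb E_{S\sim\nu}\,e^{D(S)}.
$$
Distributions serve only as weights. White's strategy will be deterministic.

Consider rounds played on a board that may lose points between rounds but never gains any. Let $D$ be their running score. White plays *greedily for $\nu$* if she always claims an unclaimed board point $y$ maximizing
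$$
g(y)=\mathbb E_{S\sim\nu}\big[\mathbf 1_{y\in S}\,e^{D(S)}\big],
$$
and passes when the board has no unclaimed point.

**Lemma 4.** *Under greedy play, $\Phi(\nu,D)\le\log2$ at all times.*

*Proof.* A Black claim at $x$ raises $e^\Phi$ by $\varepsilon g(x)$. A White claim at $y$ lowers it by $\varepsilon g(y)$ and raises no value of $g$. Black's next point was available when White chose $y$. So a White move and the following Black move together do not raise $e^\Phi$. Initially $e^\Phi=1$, and Black's first move adds at most $\varepsilon$. ∎

We also need to combine distributions on different cells. Suppose each cell $w\in\mathcal F$ has a distribution $\sigma_w$ on subsets of $E\cap w$. Mark each $w\in\mathcal F$ independently with probability $e^{-c_w}$. For each inclusion-maximal marked cell $w$, independently draw a set from $\sigma_w$. Let $\operatorname{Mix}(\mathcal F,\sigma)$ be the distribution of the union of these sets.

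For every pairwise disjoint family $\mathcal W\subseteq\mathcal F$ and every score $D$,
$$
\Phi(\operatorname{Mix}(\mathcal F,\sigma),D)\ \ge\ \sum_{w\in\mathcal W}\big(\Phi(\sigma_w,D)-c_w\big)-z(\mathcal F). \tag{2}
$$
Indeed, the marked family equals $\mathcal W$ with probability at least $e^{-c(\mathcal W)-z(\mathcal F)}$, since $1-p\ge e^{-2p}$ for $0\le p\le1/2$. On this event the expectation factors.

Define a distribution $\pi_u$ for each cell $u$, by induction on the level:

- With probability $1/2$, return a uniform member of $\mathcal A_u$.
- Otherwise, let $X$ be the union of $37$ independent uniform members of $\mathcal A_u$. Draw from $\operatorname{Mix}(\mathcal F,\pi)$, where $\mathcal F$ consists of the proper subcells of $u$ meeting $X$.

### 2.3 White's strategy

Cells become *frozen* during the game and then stay frozen. Initially only the root is frozen. The *board* of a frozen cell $u$ consists of the points of $E$ whose smallest frozen cell is $u$. It can only shrink.

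When $u$ is frozen, White fixes a distribution $\nu_u$, defined below. If Black plays on the board of $u$, then $u$ *owns* the round. White answers on that board, greedily for $\nu_u$, using the score $D^u$ of the rounds owned by $u$. For an unfrozen cell, $D^u=0$.

Let $D^{>u}$ be the score of the rounds owned by cells strictly containing $u$. The *danger* of $u$ is
$$
P_u=\Phi(\pi_u,D^{>u}).
$$
Call $u$ *warm* if $P_u\ge Cc_u$, and *hot* if $P_u\ge2Cc_u$. A cell $w\subsetneq u$ is *exposed in $u$* if no frozen cell $v$ satisfies $w\subseteq v\subsetneq u$.

**Freezing rule.** After each round, select every unfrozen hot cell, together with all warm cells exposed in it. Freeze the selected cells one at a time, in nondecreasing order of level.

The rule has two consequences.

**(F1)** Always $P_u\le2Cc_u+1$. Once $u$ is frozen, $P_u$ is constant, and $P_u\ge Cc_u$ unless $u$ is the root.

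Indeed, one round raises a danger by at most $\log(1+\varepsilon)<1$. After $u$ is frozen, no point of $u$ lies on the board of a larger cell.

**(F2)** At the moment $u$ is frozen, no cell exposed in $u$ is warm.

For the root, all dangers are then zero. Otherwise, $u$ was selected because it was hot or was exposed in an unfrozen hot cell. In either case, a warm cell exposed in $u$ would also have been selected, and frozen before $u$.

**The choice of $\nu_u$.** At the moment $u$ is frozen, perform the following steps.

1. Let $\mathcal E_u$ be the family of maximal frozen proper subcells of $u$. These are its *early children*. Let $\mathcal B_u$ be the family of cells exposed in $u$.

2. Build a list $\mathcal L_u\subseteq\mathcal E_u$, starting from the empty list. While some $A\in\mathcal A_u$ meets unlisted early children of total weight at least $c_u/12$, add those children to the list.

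3. A hyperplane $\{x_i=a+\frac12\}$, with $a\in\mathbb Z$, *cuts* $u$ if $u$ has points on both sides. Let $\operatorname{unif}_u$ be the uniform distribution on these hyperplanes. Put
$$
\theta_u=\frac12\operatorname{unif}_u+\frac1{2|\mathcal L_u|}\sum_{w\in\mathcal L_u}\theta_w,
$$
or $\theta_u=\operatorname{unif}_u$ if the list is empty.

4. Define a distribution $\mu_u$ on $\mathcal A_u$. With probability $1/2$, return a uniform member. Otherwise, treat the $2d$ faces of $u$ independently: keep each face with probability $1/2$, and otherwise replace it by a hyperplane drawn from $\theta_u$. If the result describes a box $R\subseteq u$, return $r_u(R)$. If not, return a fixed member of $\mathcal A_u$. Here the *faces* of $\prod_i[a_i,b_i]$ are the hyperplanes $x_i=a_i-\frac12$ and $x_i=b_i+\frac12$.

5. For $w\in\mathcal B_u$, define the probability distribution
$$
\sigma^u_w(S)=\pi_w(S)\,e^{D^{>w}(S)-P_w},
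$$
using the current scores and dangers. To sample from $\nu_u$, first draw $A\sim\mu_u$. With probability $1/2$, return $A$. Otherwise draw from $\operatorname{Mix}(\mathcal B_u[A],\sigma^u)$.

These objects are never changed afterwards. This completes the strategy.

### 2.4 Analysis

Fix a completed play. From now on, scores and dangers have their final values unless stated otherwise.

If $u$ is never frozen, let $\mathcal E_u$ be its family of maximal frozen proper subcells at the end of the game. For any cell $u$, let $\mathcal T_u$ be the tree consisting of $u$, its early children, their early children, and so on.

**Lemma 5.** *Let $X$ be a union of at most $37$ members of $\mathcal A_u$. Every pairwise disjoint family $\mathcal W\subseteq\mathcal T_u[X]$ satisfies $c(\mathcal W)\le3c_u$.*

*Proof.* We may assume $u\notin\mathcal W$.

If $w\in\mathcal E_u$, then no cell $v$ with $w\subsetneq v\subseteq u$ was frozen before $w$. So no point of $w$ was claimed in a round owned by such a cell $v$. Hence $D^{>u}=D^{>w}$ on subsets of $w$. By iteration, this holds for every $w\in\mathcal T_u\setminus\{u\}$. For these cells, (F1) gives $\Phi(\pi_w,D^{>u})=P_w\ge Cc_w$.

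In the definition of $\pi_u$, the second option is taken with the given union $X$ with probability at least $\frac12e^{-37c_u}$. By (F1), (2) and (A4),
$$
2Cc_u+1\ \ge\ P_u\ \ge\ -\log2-37c_u+(C-1)c(\mathcal W)-c_u.
$$
Thus $(C-1)c(\mathcal W)\le(2C+39)c_u\le3(C-1)c_u$, since $C\ge42$. ∎

Let $u$ be frozen. If its list construction had $37$ steps, these would produce early children of total weight at least $37c_u/12>3c_u$. So there are at most $36$ steps, and Lemma 5 gives $|\mathcal L_u|\le c(\mathcal L_u)\le3c_u$.

For a hyperplane $f$ cutting $u$, put $\ell_u(f)=-\log\theta_u(f)$. A cell of side $H$ has fewer than $dH$ cutting hyperplanes, so
$$
0\le\ell_u(f)\le c_u,\qquad
\ell_u(f)\le\ell_w(f)+\log(6c_u)\quad\text{if }w\in\mathcal L_u\text{ is cut by }f. \tag{3}
$$
For $A\in\mathcal A_u$, put $k_u(A)=\log(4/\mu_u(A))$. By step 4 and (A3),
$$
0<k_u(A)\le2c_u,\qquad
k_u(r_u(R))\le2d+3+\sum_{\substack{f\text{ a face of }R\\ f\text{ cuts }u}}\ell_u(f). \tag{4}
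$$

The *late children* of $u$ are its maximal frozen proper subcells at the end of the game that are not in $\mathcal E_u$. Denote their family by $\mathcal N_u$.

**Lemma 6.** *For every frozen cell $u$ and every $A\in\mathcal A_u$,*
$$
D^u(A)\le k_u(A),\qquad (C-1)\,c(\mathcal N_u[A])\le k_u(A)+z(\mathcal B_u[A]).
$$

*Proof.* Lemma 4 gives $\Phi(\nu_u,D^u)\le\log2$. Each of the two options associated with $A$ in step 5 has probability $\mu_u(A)/2$. This proves the first inequality, and also
$$
\Phi\big(\operatorname{Mix}(\mathcal B_u[A],\sigma^u),D^u\big)\le k_u(A). \tag{5}
$$

Let $w\in\mathcal N_u$. No cell strictly between $w$ and $u$ is ever frozen. Since $w\notin\mathcal E_u$, it was unfrozen when $u$ was frozen. Hence $w\in\mathcal B_u$, and by (F2) its danger was then below $Cc_w$.

So $w$ was selected in a later round. It cannot have been selected for being exposed in another unfrozen hot cell. Such a cell cannot lie strictly between $w$ and $u$, since it would then be frozen. It cannot equal or contain $u$, since $u$ was already frozen. Therefore $w$ was itself hot, and its final danger is at least $2Cc_w$.

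On subsets of $w$, the change in $D^{>w}$ since $u$ was frozen is exactly $D^u$. Thus $\Phi(\sigma_w^u,D^u)$ equals the increase in $P_w$ since that moment, which is at least $Cc_w$. Apply (2) and (5) with $\mathcal W=\mathcal N_u[A]$. ∎

The next lemma is the key estimate.

**Lemma 7.** *If $u$ is frozen and $A=r_u(R)$, then*
$$
\sum_{w\in\mathcal T_u[A]}k_w(A\cap w)\le(26d+1)c_u.
$$

*Proof.* Write $T=\mathcal T_u[A]$. By (A2), $A\cap w=r_w(R)\in\mathcal A_w$ for all $w\in T$. By Lemma 5, $T$ has at most $3c_u/c_j$ cells of level $j$. So (1) gives
$$
\sum_{w\in T}\big(2\log(6c_w)+2d+3\big)\le c_u. \tag{6}
$$

Fix a face $f$ of $R$ that cuts $u$. The cells of $T$ cut by $f$ form a subtree $T^f$ rooted at $u$. Write $\ell_w=\ell_w(f)$. For $w\in T^f$, define three quantities on the subtree of $T^f$ rooted at $w$:

- $\Lambda(w)$ is the sum of $\ell_v$ over its cells $v$.
- $G(w)$ is the sum of $2\log(6c_v)$ over its cells $v$.
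- $N(w)$ is the largest total weight of a pairwise disjoint family of its cells.

By Lemma 5, $c_w\le N(w)\le3c_w$. We prove by induction from the leaves that
$$
\Lambda(w)+\ell_w\le4N(w)+G(w). \tag{7}
$$

In the following sums, $v$ ranges over the children of $w$ in $T^f$. We have $\sum_vN(v)\le N(w)$. The induction hypothesis gives
$$
\Lambda(w)+\ell_w\le\Big(2\ell_w-\sum_v\ell_v-2\log(6c_w)\Big)+4\sum_vN(v)+G(w).
$$

If at least two of these children belong to $\mathcal L_w$, the bracket is nonpositive by (3), and (7) follows.

Otherwise, at most one child is listed, and its weight is at most $c_w/12$. The unlisted children all meet $A\cap w\in\mathcal A_w$. By the stopping rule for the list, their total weight is less than $c_w/12$. Hence
$$
\sum_vN(v)\le3\sum_vc_v\le c_w/2.
$$
The bracket is at most $2c_w$ by (3). The right side is therefore at most $4c_w+G(w)$, which proves (7).

By (6) and (7), $\Lambda(u)\le13c_u$. Now sum the second inequality of (4) over $w\in T$. Each of the $2d$ faces contributes at most $13c_u$, and the constant terms contribute at most $c_u$ by (6). ∎

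Define
$$
\operatorname{Loss}_u(A)=\sum_{v\subseteq u}\max\{D^v(A),0\},
$$
where the sum is over cells. This quantity depends only on $A\cap u$.

**Lemma 8.** *If $u$ is frozen, then $\operatorname{Loss}_u(r_u(R))\le(C-1)c_u$ for every box $R$ meeting $u$. Moreover, for every $A\in\mathcal A_u$,*
$$
\operatorname{Loss}_u(A)\le2k_u(A)+z(\mathcal B_u[A])+\sum_{w\in\mathcal E_u[A]}\operatorname{Loss}_w(A). \tag{8}
$$

*Proof.* We prove both statements by induction on the level. Every frozen proper subcell of $u$ is contained in an early or a late child. By (A2) and induction, the late children contribute at most $(C-1)c(\mathcal N_u[A])$ to the loss. Lemma 6 now gives (8).

Take $A=r_u(R)$ and iterate (8) down the tree $\mathcal T_u[A]$:
$$
\operatorname{Loss}_u(A)\le\sum_{w\in\mathcal T_u[A]}\big(2k_w(A\cap w)+z(\mathcal B_w[A])\big).
$$
The families $\mathcal B_w$ with $w\in\mathcal T_u$ are pairwise disjoint. Indeed, $\mathcal B_w$ consists of proper subcells of $w$ that lie in no early child of $w$. So the $z$-terms sum to at most $c_u$, by (A4). Lemma 7 gives
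$$
\operatorname{Loss}_u(A)\le(52d+3)c_u\le(C-1)c_u. \qquad∎
$$

**Proof of Theorem 3.** Let $D$ be the score of the whole game, and let $A$ be a chunk formed at a cell $u$. Since $\pi_u(A)\ge\frac12e^{-c_u}$, (F1) gives
$$
D^{>u}(A)\le(2C+2)c_u.
$$

By (A2) and Lemmas 5 and 8, the early children of $u$ contribute at most $3(C-1)c_u$ to $\operatorname{Loss}_u(A)$. If $u$ is never frozen, there is no other contribution. If $u$ is frozen, the other terms of (8) total at most $5c_u$, by (4) and (A4). In both cases,
$$
D(A)\le D^{>u}(A)+\operatorname{Loss}_u(A)\le(5C+4)c_u\le\varepsilon^2\Gamma c_u\le\varepsilon^2|A|.
$$

Since $\log(1+x)\ge x-x^2$ for $|x|\le1/2$, and every point is claimed,
$$
D(A)\ge\varepsilon\big(|A|-2|W\cap A|\big)-\varepsilon^2|A|.
$$
Therefore every chunk satisfies $|W\cap A|\ge(\frac12-\varepsilon)|A|$.

Now let $R$ be a box. We may assume it lies in the root. Let $j$ be least such that all sides of $R$ have at most $2^{n_j}$ points. Then $R$ meets at most $2^d$ cells of level $j$. By (A1), all but at most $2^d\Gamma c_j$ points of $E\cap R$ are partitioned into chunks. Hence
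$$
|W\cap R|\ge\left(\tfrac12-\varepsilon\right)|E\cap R|-2^d\Gamma c_j.
$$
If $j=0$, the error depends only on $d$ and $\varepsilon$. If $j\ge1$, then $V(R)>2^{n_j/12}$, so $c_j\le48d\log_2V(R)$. ∎

## 3. The characterization for every threshold

### 3.1 Protected trees

We recall the criterion from [KW2, Definitions 7.4, 7.5 and 7.14]. Put $Q_a=[-a,a]^d\cap\mathbb Z^d$.

A *stopping game* is specified by languages $L_0\supseteq\dots\supseteq L_r$, quotas $q_0,\dots,q_r$, and finite families of boxes $\mathcal R_0,\dots,\mathcal R_r$. It is played on the finite set
$$
U=\bigcup_{i=0}^r\ \bigcup_{R\in\mathcal R_i}(L_i\cap R).
$$
Play starts at level $r$. At level $i$, the points of $U\cap L_i$ are *visible*. Black has three kinds of move:

- Claim an unclaimed visible point. White may then claim one unclaimed visible point.
- Lower the level by one, if $i>0$. White makes no response.
- Stop, provided all visible points are claimed.

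At a stop at level $i$, White wins if she holds at least $q_i|L_i\cap R|$ points of $L_i\cap R$ for every $R\in\mathcal R_i$.

Fix $h$ and $\alpha$. A *copy* is a pair $(L,k)\in\mathcal X\times\mathbb N_{\ge1}$. Its quota is $\max\{\alpha(L)-2^{-k},0\}$.

A *protected tree* is a countable rooted tree in which each vertex $v$ carries a copy $(L_v,k_v)$ with quota $q_v$, a finite set $F_v\subseteq L_v$, a cutoff $s_v\ge1$, and a radius $a_v\ge0$. It must satisfy three conditions.

**(T1)** If $w$ is a child of $v$, then $L_w\subseteq L_v$ and $a_w>a_v$.

**(T2)** Every copy $(M,n)$ with $F_v\subseteq M\subseteq L_v$ labels a child of $v$.

**(T3)** Let $v_0,\dots,v_r$ be a path from the root. White has a winning strategy in every stopping game with the languages and quotas of this path in which each $R\in\mathcal R_i$ misses $Q_{a_{v_r}}$ and satisfies $|L_{v_i}\cap R|\ge s_{v_i}h(V(R))$.

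### 3.2 A partition adapted to the family

The new ingredient in Theorem 1 is a partition that depends on $\mathcal X$ but not on $h$. It comes from Dickson's lemma [D].

**Lemma 9.** *There are integers $0=\rho_0<\rho_1<\cdots$ such that the shells $Y_0=Q_0$ and $Y_j=Q_{\rho_j}\setminus Q_{\rho_{j-1}}$ have the following property. For each $K\in\mathcal X$ there is a constant $b_K$ such that, for every box $R$, all but at most $\sqrt{|K\cap R|}+b_K$ points of $K\cap R$ lie in two consecutive shells.*

*Proof.* Let $[p,x]$ denote the smallest box containing $p$ and $x$. For fixed $K$, $p$ and $N$, only finitely many $x\in K$ satisfy $|K\cap[p,x]|<N$.

To see this, suppose there are infinitely many. Then there is a sequence of distinct such points $x^1,x^2,\dots$ in one closed orthant with apex $p$. Pass to a subsequence along which each coordinate distance from $p$ is nondecreasing. Then $[p,x^N]$ contains $x^1,\dots,x^N$, a contradiction.

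List $\mathcal X$ as $K_0,K_1,\dots$, with repetitions if necessary. Given $\rho_j$, choose $\rho_{j+1}>\rho_j$ so large that
$$
|K_i\cap[p,x]|\ge|Q_{\rho_j}|^2\qquad\text{whenever } i\le j,\ \ p\in Q_{\rho_j},\ \ x\in K_i\setminus Q_{\rho_{j+1}}.
$$

Suppose $R$ meets $K_i$, and let $Y_n$ be the last shell meeting $K_i\cap R$. If some points of $K_i\cap R$ lie outside $Y_n$ and its predecessor, then $n\ge2$ and these points lie in $Q_{\rho_{n-2}}$. If $n-2<i$, there are at most $b_{K_i}:=|Q_{\rho_i}|$ of them. Otherwise, the displayed inequality with $j=n-2$ gives $|K_i\cap R|\ge|Q_{\rho_{n-2}}|^2$. ∎

### 3.3 Sufficiency

We simulate one stopping game on each shell, following the board simulation of [KW2]. A direct scan replaces their protected forest.

Enumerate the copies as $\zeta_1,\zeta_2,\dots$. Fix a protected tree for each copy, and designate one child for each instance of (T2). Write $I_t=\{x_1,\dots,x_t\}$.

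**The current path.** At time $t$, start with an empty path and scan $\zeta_1,\dots,\zeta_t$. When scanning $\zeta_n=(M,k)$, define a candidate vertex as follows.

- If the path is empty, the candidate is the root of the tree for $\zeta_n$.
- If the path ends at $v$ and $F_v\subseteq M\subseteq L_v$, the candidate is the designated child of $v$ labelled $\zeta_n$.
- Otherwise there is no candidate.

Append a candidate $w$ exactly when $F_w\subseteq I_t\subseteq L_w$.

**Lemma 10.** *Fix a target $K$, an enumeration of $K$, and $k\ge1$. There are a vertex $v$ labelled $(K,k)$ and a time $t_0$ such that the current path contains $v$ at all times $t\ge t_0$.*

*Proof.* For a fixed vertex $w$ and all large $t$, the test $F_w\subseteq I_t\subseteq L_w$ is equivalent to $F_w\subseteq K\subseteq L_w$. By induction on $n$, the first $n$ steps of the scan therefore stabilize.

Take $n$ with $\zeta_n=(K,k)$. Just before step $n$, the stable path is empty or ends at a vertex $u$ with $F_u\subseteq K\subseteq L_u$. In either case there is a fixed candidate labelled $(K,k)$, and it passes the test for all large $t$. ∎

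**The generator.** A *fallback* output is a fresh point of the last language on the current path. If that path is empty, it is any fresh point.

When a shell $Y$ from Lemma 9 receives its first input, let $v_0,\dots,v_r$ be the vertices $w$ on the current path with $Q_{a_w}\cap Y=\emptyset$. By (T1), they form an initial segment. If there are none, answer every input in $Y$ with a fallback.

Otherwise, let $\mathcal R_i$ consist of all boxes $R\subseteq Y$ with $|L_{v_i}\cap R|\ge s_{v_i}h(V(R))$. By (T3), fix a winning strategy for this stopping game. Let $U\subseteq Y$ be its set of points. Process each input $x\in Y$, including the first, as follows.

- If $x\in U$ is unclaimed in the simulation, Black lowers the level just enough to make $x$ visible, and claims it. This is possible because $U\subseteq L_{v_0}$. White responds by her strategy. If she claims a point that is fresh in the actual process, output that point.
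- In every other case, output a fallback.

Every input in $U$ is claimed in the simulation by the time White responds in that round. So a point claimed by White has not yet been an input. It is either output immediately or has been output before. Thus all simulated White points belong to $O$.

**Validity.** Fix $K$, an enumeration and $k$, and take $v$ and $t_0$ from Lemma 10. Call a shell *exceptional* if it meets $Q_{a_v}$ or receives an input before time $t_0$. There are finitely many exceptional shells, and each is finite.

On any other shell that receives an input, we have $v=v_i$ for some $i$. All inputs lie in $K=L_{v_i}$, so the simulated level never falls below $i$. All White points on that shell therefore lie in $K$.

From time $t_0$ on, all fallback outputs also lie in $K$. Hence every invalid output from then on lies in an exceptional shell. Outputs never repeat, so the generator is eventually valid.

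**Density.** In the simulation on a nonexceptional shell, every point of $U\cap K$ is eventually input and hence claimed. Black could then lower the level to $i$ and stop. Since White's strategy is winning,
$$
|O\cap K\cap R'|\ge q_v|K\cap R'| \tag{9}
$$
for every box $R'$ inside a nonexceptional shell with $|K\cap R'|\ge s_vh(V(R'))$.

Each shell is a disjoint union of at most $2d$ boxes. For $Y_j$ with $j\ge1$, split according to the first coordinate whose absolute value exceeds $\rho_{j-1}$, and the sign of that coordinate.

Let $R$ be any box, and put $m=|K\cap R|$. By Lemma 9, all but at most $\sqrt m+b$ points of $K\cap R$ lie in at most $4d$ disjoint sub-boxes of $R$, each inside a nonexceptional shell. Here $b$ is $b_K$ plus the total size of the exceptional shells.

A sub-box to which (9) does not apply contains fewer than $s_vh(V(R))$ points of $K$, since $h$ is nondecreasing. Therefore
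$$
|O\cap K\cap R|\ge q_v\big(m-\sqrt m-b-4d\,s_v\,h(V(R))\big).
$$
If $m/h(V(R))\to\infty$, then $m\to\infty$, because $h\ge h(1)>0$. It follows that $\delta_h(O,K)\ge q_v\ge\alpha(K)-2^{-k}$. The generator does not depend on $k$, so it achieves $\alpha$.

### 3.4 Necessity

This direction is the argument of [KW2]. We include it to show that it needs no growth assumption on $h$.

Fix a generator achieving $\alpha$. Let $(L,k)$ be a copy with quota $q$, and let $\xi$ be a finite input sequence in $L$. We claim that there are a finite extension $\xi'$ in $L$ and a cutoff $s\ge1$ such that every further finite extension in $L$ satisfies both of the following.

(i) All outputs made after $\xi'$ lie in $L$.

(ii) If $|L\cap R|\ge s\,h(V(R))$ and every point of $L\cap R$ has been input or output, then at least $q|L\cap R|$ of these points have been output.

Suppose not. For $s=1,2,\dots$, append the $s$-th point of $L$, and then append an extension violating (i) or (ii) with cutoff $s$. The result enumerates $L$.

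Infinitely many violations of (i) contradict eventual validity. A violation of (ii) is permanent, by freshness. So infinitely many violations of (ii) give $q>0$ and $\delta_h(O,L)\le q<\alpha(L)$. This is also a contradiction, and the claim follows.

We now build a tree with a prescribed root copy. At the root, apply the claim to the empty sequence. At each vertex $v$, let $\xi_v$ and $s_v$ be the resulting sequence and cutoff, and let $F_v$ be the set of entries of $\xi_v$. Choose $a_v$ larger than the parent's radius, if there is a parent, and so large that $Q_{a_v}$ contains all inputs and outputs along $\xi_v$.

For every copy $(M,n)$ with $F_v\subseteq M\subseteq L_v$, create a child by applying the claim to $(M,n)$ and $\xi_v$. Conditions (T1) and (T2) hold.

For (T3), consider a stopping game as specified there. Its set $U$ is untouched along $\xi_{v_r}$. White continues the generator from $\xi_{v_r}$, feeding it Black's points. She claims its output if that output lies in $U$, and otherwise passes.

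At level $i$, the input sequence extends $\xi_{v_i}$ within $L_{v_i}$. By (i) and freshness, White's move is legal. At a stop at level $i$, property (ii) gives every required quota. This proves (T3) and completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

### Part (a)

There is a constant $\kappa>0$ with $h(V)\ge\kappa\log(2+V)$ for all $V\ge1$. Put $\alpha(L)=1/2-\varepsilon$ if $L$ has finite rank, and $\alpha(L)=0$ otherwise. By Theorem 1, it suffices to construct protected trees. We use the layer argument of [KW2], with Theorem 3 as its geometric input.

A language $L$ of finite rank $p$ is isolated in the $p$-th derived set of $\mathcal X$. So there is a finite $F(L)\subseteq L$ such that every $M\in\mathcal X$ with $F(L)\subseteq M\subsetneq L$ has rank less than $p$. Give each vertex with language $L$ the finite set $F(L)$ and the cutoff
$$
\max\left\{1,\ \frac{2(p+1)B_{d,\varepsilon/2}}{\kappa\varepsilon}\right\}.
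$$
For languages without finite rank, use the empty set and cutoff $1$. Let the radius of a vertex be its depth, and add exactly the children required by (T2). It remains to check (T3).

Consider a stopping game as in (T3), with languages $L_0\supseteq\dots\supseteq L_r$. Partition $U$ into the layers $U\cap L_r$ and $U\cap(L_j\setminus L_{j+1})$ for $j<r$. White always answers in the layer where Black played, using the strategy of Theorem 3 for that layer with parameter $\varepsilon/2$. This is legal because each layer is either wholly visible or wholly invisible.

Suppose Black stops at level $i$ and the quota there is positive. Then $L_i$ has some finite rank $p$. Every later strict inclusion in the chain lowers the rank, so at most $p+1$ visible layers are nonempty. All of them are exhausted.

Let $R\in\mathcal R_i$ and $m=|L_i\cap R|$. Summing Theorem 3 over these layers and using the cutoff, White holds at least
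$$
\left(\frac12-\frac\varepsilon2\right)m-(p+1)B_{d,\varepsilon/2}\log(2+V(R))\ \ge\ \left(\frac12-\varepsilon\right)m
$$
points of $L_i\cap R$. This proves (T3). ∎

### Part (b)

We realize by boxes the standard binary-tree example for the Erdős–Selfridge theorem (see [B]). It suffices to work in the coordinate plane $\mathbb Z^2\times\{0\}^{d-2}$. Put
$$
Z_k=\{(a,b):[a,b]\text{ is a dyadic subinterval of }\{0,\dots,2^k-1\}\}.
$$
Under inclusion of intervals, $Z_k$ is a complete binary tree of height $k$. For $0\le p<2^k$, the box $[0,p]\times[p,2^k-1]$ meets $Z_k$ in exactly the $k+1$ nodes on the path from the root to the leaf $(p,p)$. Its volume is at most $4^k$.

Let $K^*$ consist of infinitely many translates of each $Z_k$, placed so that all their bounding squares are pairwise disjoint.

Fix any generator. At stage $k=1,2,\dots$, the adversary inputs the $k$-th point of $K^*$ in a fixed ordering. It then chooses a translate of $Z_k$ containing no previous input or output, and inputs its root.

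After the generator responds, at least one of the two child subtrees contains no output. The adversary inputs the root of that subtree, and continues in this way to a leaf.

No node on this path was output before it was input. By freshness, none is output later. The stages therefore produce an enumeration of $K^*$ and boxes $R_k$ with
$$
|K^*\cap R_k|=k+1,\qquad V(R_k)\le4^k,\qquad O\cap K^*\cap R_k=\emptyset.
$$

Choose $V_n\to\infty$ with $h(V_n)/\log V_n\to0$, and put $k_n=\lfloor\log_4V_n\rfloor$. Since $h$ is nondecreasing,
$$
\frac{|K^*\cap R_{k_n}|}{h(V(R_{k_n}))}\ge\frac{\log_4V_n}{h(V_n)}\longrightarrow\infty.
$$
Hence $\delta_h(O,K^*)=0$. ∎

The same Black strategy on $E=Z_k$ shows that, for $d\ge2$, the error term in Theorem 3 cannot be replaced by $o(\log V(R))$.
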